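\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ce}{cr}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Extensions of polynomial functors on free groups\\ by restriction to pointed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Djament, Pirashvili and Vespa: on free groups, the inclusion of the polynomial functors of degree at most $d$ into all functors preserves extension groups. The proof reduces the theorem to a direct sum decomposition over finite pointed sets, which holds because the Cayley graph of a free group is a tree.
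\end{abstract}

\begin{small}
\begin{center}
\textbf{Résumé}
\end{center}

Nous donnons une preuve courte du théorème de comparaison de Djament, Pirashvili et Vespa. Elle le ramène à un scindement sur les ensembles finis pointés, qui provient de ce que le graphe de Cayley d'un groupe libre est un arbre.
\end{small}

\medskip

\noindent
{\em Keywords}: polynomial functors; free groups; cross-effects; Scorichenko's criterion; Fox calculus.

\smallskip

\noindent
{\em MSC 2020}: 18A25, 18G15 (18A40, 20E05).

\section*{Introduction}

This note concerns homological algebra in the category of functors from free groups of finite rank to abelian groups. The subject goes back to Jibladze and Pirashvili \cite{JP}, and owes much of its interest to the stable homology of automorphism groups of free groups with twisted coefficients \cite{DV,Dja-H}. The coefficients that matter there are the {\em polynomial} functors. These have since been described in terms of operads by Powell \cite{Pow}, in characteristic zero, and in terms of Goodwillie calculus by Arone \cite{Aro}.

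Extension groups between two polynomial functors can be formed among all functors, or among those of bounded degree. Djament, Pirashvili and Vespa \cite{DPV} proved that on free groups the choice makes no difference, whereas on free abelian groups it does \cite{P-ext}. Our purpose is to give a simpler proof of their theorem.

\paragraph*{Description of the results}

For a small category $\C$, let $\F(\C)$ be the category of functors from $\C$ to abelian groups. When $\C$ has a zero object and finite coproducts, $\F_d(\C)$ is the full subcategory of polynomial functors of degree at most $d$; the definition is recalled in Section~\ref{sp}. Let $\gr$ be a skeleton of the category of free groups of finite rank.

\begin{thi}[Djament--Pirashvili--Vespa]\label{thf}
For every integer $d\geq 0$ and all functors $F$, $G$ in $\F_d(\gr)$, the canonical map
$$\Ext^i_{\F_d(\gr)}(F,G)\to\Ext^i_{\F(\gr)}(F,G)$$
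is bijective in every degree $i\geq 0$.
\end{thi}

As in \cite{DPV}, the point is to show that the kernel of the map from a standard projective to its largest quotient of degree at most $d$ has no Ext into $\F_d(\gr)$. In \cite{DPV} this kernel is identified with a power of the augmentation ideal of a direct product of free groups. For one factor, it is resolved by a Hochschild complex, whose exactness comes from a computation of group homology. For several factors, one studies the graded ring of the augmentation filtration and the intersections of products of ideals, and concludes by the Künneth formula and nested inductions. A variant sketched in the same paper uses the structure theory of polynomial functors and tensor powers of the bar resolution.

The proof in Section~\ref{sd} needs none of these steps. It consists of two observations about restriction along the free group functor from finite pointed sets to $\gr$.
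\begin{enumerate}
\item The required vanishing follows from a splitting that need only be natural in pointed sets (Proposition~\ref{pr-crit}). This is a single dimension shift.
\item Over pointed sets, each standard projective is the direct sum of a functor of degree at most $d$ and the diagonal of a functor of $d+1$ variables that is reduced in each of them (Proposition~\ref{pr-split}). One sees this by expanding a tensor product.
\end{enumerate}

Neither tool is new. The first is a form of Scorichenko's vanishing criterion \cite{Sco}, which Djament expounded in \cite{Dja-S} and extended to non-additive categories such as $\gr$ in \cite{Dja-H}, for a different comparison problem. The second is the Taylor formula with remainder of Fox's free differential calculus \cite{Fox}. Both are proved below in the form we need. Our contribution is to notice that Fox's formula has exactly the naturality that the criterion asks for, so that together they give Theorem~\ref{thf}. Section~\ref{sa} records some other cases covered by the same argument.

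\paragraph*{Some notation and reminders}

Tensor products are over $\Z$; for functors they are taken objectwise. We write $P_n$ for the functor $H\mapsto\Z[\gr(\Z^{*n},H)]=\Z[H^n]$ on $\gr$, so that $P_n\simeq P_1^{\otimes n}$. Yoneda's lemma gives $\Hom(P_n,X)\simeq X(\Z^{*n})$, and the $P_n$ are therefore projective generators of $\F(\gr)$.

Let $\Gamma$ be a skeleton of the category of finite pointed sets. Let $u:\Gamma\to\gr$ send $S$ to the group generated by $S$ with the single relation that the base point equals $1$. Restriction along $u$ is written $u^*:\F(\gr)\to\F(\Gamma)$.

\section{Preliminaries on cross-effects}\label{sp}

This section contains only standard material (see \cite{EML} and \cite[\S\,2]{HPV}). The integer $d\geq 0$ is fixed from now on, and $\C$ is a small category with a zero object and finite coproducts, written $\vee$.

A functor in $\F(\C^{d+1})$ is {\em multireduced} if it vanishes whenever one of its arguments is zero. Such functors form an abelian subcategory $\M(\C)$. Every $N$ in $\F(\C^{d+1})$ carries commuting natural idempotents $e_0,\dots,e_d$, where $e_i$ is induced by the zero map in the $i$-th variable and the identity in the others. They all vanish if and only if $N$ is multireduced. Hence the image of
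$$e=(1-e_0)\cdots(1-e_d)$$
is a natural direct summand of $N$, and is its largest multireduced subfunctor.

For $X$ in $\F(\C)$, the $(d+1)$-st {\em cross-effect} $\ce X$ is the image of $e$ on the functor $X\circ\vee:(c_0,\dots,c_d)\mapsto X(c_0\vee\dots\vee c_d)$. By definition, $X$ lies in $\F_d(\C)$ when $\ce X=0$. The functor $\ce:\F(\C)\to\M(\C)$ is exact and preserves direct sums, so $\F_d(\C)$ is closed under subobjects, quotients and direct sums.

Let $\delta:\M(\C)\to\F(\C)$ be the exact functor given by $(\delta M)(c)=M(c,\dots,c)$. The adjunction between the coproduct and the diagonal of $\C$ gives
$$\Hom(\delta M,X)\simeq\Hom(M,X\circ\vee)=\Hom(M,\ce X).$$
Thus $\delta$ is left adjoint to $\ce$. The counit
$$\ep_X:\delta\ce X\to X$$
is induced by the fold map $c\vee\dots\vee c\to c$. The first part of the next lemma is Pirashvili's vanishing lemma \cite{P-add}.

\begin{lm}\label{lm-adj}
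Let $M$ be in $\M(\C)$.
\begin{enumerate}
\item For every $B$ in $\F_d(\C)$, we have $\Ext^*_{\F(\C)}(\delta M,B)=0$.
\item If $Y$ is a direct summand of $\delta M$, then $\ep_Y$ is a split epimorphism.
\end{enumerate}
\end{lm}

\begin{proof}
1. Let $J^\bullet$ be an injective resolution of $B$ in $\F(\C)$. The functor $\ce$ is exact and has an exact left adjoint, so $\ce J^\bullet$ is an injective resolution of $\ce B=0$. It is therefore contractible, and so is $\Hom(\delta M,J^\bullet)\simeq\Hom(M,\ce J^\bullet)$.

2. The map $\ep_{\delta M}$ has a section by the triangle identity of the adjunction. By naturality $\ep_Y$ is a direct summand of this map, so it has a section too.
\end{proof}

\section{Proof of Theorem~\ref{thf}}\label{sd}

\paragraph*{The vanishing criterion}

The functor $u$ preserves the zero object and finite coproducts, and the constructions of Section~\ref{sp} involve nothing else. For $X$ in $\F(\gr)$ we may therefore identify
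\begin{equation}\label{eq-res}
u^*(\delta\ce X)=\delta\ce(u^*X)\qquad\text{and}\qquad u^*(\ep_X)=\ep_{u^*X}.
\end{equation}
The functor $u^*$ is exact. Since $u$ is essentially surjective, $u^*$ detects epimorphisms, and $X$ lies in $\F_d(\gr)$ as soon as $u^*X$ lies in $\F_d(\Gamma)$.

\begin{pr}[after Scorichenko]\label{pr-crit}
Let $X$ be in $\F(\gr)$. Suppose that $u^*X$ is a direct summand of $\delta M$ for some $M$ in $\M(\Gamma)$. Then $\Ext^*_{\F(\gr)}(X,B)=0$ for every $B$ in $\F_d(\gr)$.
\end{pr}

\begin{proof}
By \eqref{eq-res} and Lemma~\ref{lm-adj}\,(2), applied to $\Gamma$, the map $u^*(\ep_X)$ is a split epimorphism. Setting $X'=\ker\ep_X$, we obtain an exact sequence
$$0\to X'\to\delta\ce X\xrightarrow{\ \ep_X\ }X\to 0$$
in $\F(\gr)$ that splits after restriction to $\Gamma$. Thus $u^*X'$ is a direct summand of $\delta\ce(u^*X)$: {\em the functor $X'$ satisfies the same hypothesis as $X$}.

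By Lemma~\ref{lm-adj}\,(1), applied to $\gr$, we have $\Ext^*_{\F(\gr)}(\delta\ce X,B)=0$. The long exact sequence now gives
$$\Hom(X,B)=0\qquad\text{and}\qquad\Ext^{i+1}_{\F(\gr)}(X,B)\simeq\Ext^i_{\F(\gr)}(X',B)\quad(i\geq 0).$$
The result follows by induction on $i$, for all such $X$ at once.
\end{proof}

\paragraph*{The functors $u^*P_n$}

Let $L$ in $\F(\Gamma)$ send a set $S$ with base point $s_0$ to $\Z[S]/\Z s_0$, and put $R=u^*P_1$. Thus $R(S)$ is the group ring $\Z[u(S)]$.

\begin{pr}\label{pr-split}
For every $n\geq 0$ there is an isomorphism $u^*P_n\simeq A\oplus\delta M$ in $\F(\Gamma)$, with $A$ in $\F_d(\Gamma)$ and $M$ in $\M(\Gamma)$.
\end{pr}

\begin{proof}
Consider the Cayley graph of the free group $u(S)$, with an edge from $g$ to $sg$ for each $g\in u(S)$ and $s\in S\setminus\{s_0\}$. It is a tree, so its augmented chain complex
$$0\to L(S)\otimes R(S)\xrightarrow{\ s\otimes x\,\mapsto\,(s-1)x\ }R(S)\to\Z\to 0$$
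is exact. This sequence is natural in $S$, because a pointed map $f$ induces a ring homomorphism sending $s-1$ to $f(s)-1$, which is zero when $f(s)$ is the base point. The unit of $R(S)$ splits it naturally. Hence $R\simeq\Z\oplus(L\otimes R)$ and, on iterating,
$$R\simeq\Z\oplus L\oplus\dots\oplus L^{\otimes d}\oplus(L^{\otimes(d+1)}\otimes R).$$
Expand the $n$-th tensor power of this sum, and collect the terms with at least $d+1$ factors $L$. This gives
$$u^*P_n\simeq R^{\otimes n}\simeq A\oplus(L^{\otimes(d+1)}\otimes Y),$$
where $Y$ is in $\F(\Gamma)$ and $A$ is a direct sum of functors $L^{\otimes r}$ with $r\leq d$.

The second summand is $\delta M$ for the multireduced functor
$$M(S_0,\dots,S_d)=L(S_0)\otimes\dots\otimes L(S_d)\otimes Y(S_0).$$
As for the first, let $r\leq d$. A basis tensor $s_1\otimes\dots\otimes s_r$ of $L^{\otimes r}(S_0\vee\dots\vee S_d)$ involves no element of $S_i$ for at least one $i$. It is then fixed by $e_i$, and so killed by $e$. Thus $\ce A=0$.
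\end{proof}

\begin{proof}[Proof of Theorem~\ref{thf}]
Let $K_n\subset P_n$ be the image of $\ep_{P_n}$, and let $Q_n=P_n/K_n$. By \eqref{eq-res} and Proposition~\ref{pr-split}, the map $u^*(\ep_{P_n})$ is identified with $\ep_A\oplus\ep_{\delta M}$. Here $\ep_A=0$ because $\ce A=0$, and $\ep_{\delta M}$ is onto by Lemma~\ref{lm-adj}\,(2). Therefore
$$u^*Q_n\simeq A\qquad\text{and}\qquad u^*K_n\simeq\delta M.$$
The first isomorphism shows that $Q_n$ lies in $\F_d(\gr)$. The second shows that Proposition~\ref{pr-crit} applies to $K_n$. So for every $B$ in $\F_d(\gr)$, the projection $P_n\to Q_n$ induces isomorphisms
\begin{equation}\label{eq-q}
\Ext^i_{\F(\gr)}(Q_n,B)\simeq\Ext^i_{\F(\gr)}(P_n,B)\simeq
\begin{cases}B(\Z^{*n})&\text{if }i=0,\\ 0&\text{if }i>0.\end{cases}
\end{equation}

By the case $i=0$, the $Q_n$ are projective generators of $\F_d(\gr)$. Choose a resolution $C_\bullet\to F$ by direct sums of them, a projective resolution $D_\bullet\to F$ in $\F(\gr)$, and a chain map $D_\bullet\to C_\bullet$ over $F$. The map of the theorem is the one induced in cohomology by
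$$\Hom(C_\bullet,G)\to\Hom(D_\bullet,G).$$
By the case $i>0$ of \eqref{eq-q}, each $C_j$ is acyclic for $\Hom(-,G)$ in $\F(\gr)$. Acyclic resolutions compute derived functors, so this is a quasi-isomorphism.
\end{proof}

\begin{rem}
\begin{enumerate}
\item It is shown in \cite{DPV} that $K_n(H)$ is the $(d+1)$-st power of the augmentation ideal of $\Z[H^n]$. We had no need to know this, nor to describe the effect on $K_n$ of any homomorphism that does not come from $\Gamma$.
\item The splitting does not exist over $\gr$. For $n=d=1$, the functor $Q_1$ is $H\mapsto\Z\oplus H_{ab}$, and every natural map $H_{ab}\to\Z[H]$ is zero. Indeed, such a map is determined by the image $p\in\Z[t,t^{-1}]$ of the generator of the infinite cyclic group, and naturality for $t\mapsto t^2$ gives $p(t^2)=2p(t)$, whence $p=0$.
\item Finite pointed sets also appear in \cite{Aro}, in a different way. There a polynomial functor on $\gr$ is first extended to an excisive functor on pointed spaces, which is then evaluated on discrete spaces. Here we only precompose with $u$.
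\end{enumerate}
\end{rem}

\section{Applications}\label{sa}

Free groups entered the argument only through the decomposition of $R$. This allows us to change both the source and the target. For a ring $k$, write $\F(\C;k)$ and $\F_d(\C;k)$ for the analogous categories of functors with values in left $k$-modules.

\begin{pr}\label{pr-gen}
Let $\C$ be a small category with a zero object and finite coproducts, and let $u:\Gamma\to\C$ be an essentially surjective functor preserving finite coproducts. Let $c$ be the image under $u$ of the pointed set with two elements, and put $R(S)=\Z[\C(c,u(S))]$. Suppose that
$$R\simeq\bigoplus_{r=0}^d(V_r\otimes L^{\otimes r})\ \oplus\ (L^{\otimes(d+1)}\otimes Y)$$
for some abelian groups $V_r$ and some $Y$ in $\F(\Gamma)$. Then, for every ring $k$, the inclusion $\F_d(\C;k)\to\F(\C;k)$ induces isomorphisms on all extension groups.
\end{pr}

\begin{proof}
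Every object of $\C$ is isomorphic to some $c^{\vee n}$, so the functors $k[\C(c^{\vee n},-)]$ are projective generators of $\F(\C;k)$. Their restrictions to $\Gamma$ are the functors $k\otimes R^{\otimes n}$. Expanding the tensor power decomposes these as in Proposition~\ref{pr-split}. The proofs of Lemma~\ref{lm-adj}, Proposition~\ref{pr-crit} and Theorem~\ref{thf} now apply word for word.
\end{proof}

\begin{cor}
The conclusion of Proposition~\ref{pr-gen} holds for all $d$ and $k$ when $\C$ is a skeleton of any of the following categories:
\begin{enumerate}
\item free groups of finite rank;
\item finite pointed sets;
\item free monoids of finite rank;
\item finitely generated free objects among groups with an action of a fixed group $W$, with equivariant homomorphisms.
\end{enumerate}
\end{cor}

\begin{proof}
In each case, take for $u$ the free object functor. The first case was treated in Proposition~\ref{pr-split}. In the second, $R\simeq\Z\oplus L$. In the third, $R(S)$ is the free associative ring on the elements $s-1$ for $s\neq s_0$, so that $R\simeq\bigoplus_{r\geq 0}L^{\otimes r}$. In the fourth, $u(S)$ is the free group on $W\times(S\setminus\{s_0\})$. Its Cayley tree gives $R\simeq\Z\oplus(\Z[W]\otimes L\otimes R)$, and we iterate as before.
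\end{proof}

The extension to arbitrary coefficients and the cases of pointed sets and of monoids are already noted in \cite{DPV}, each with a justification of its own.

\begin{thebibliography}{99}

\bibitem{Aro}
Gregory Arone.
\newblock Polynomial functors from free groups to a stable infinity-category.
\newblock arXiv:2504.04114.

\bibitem{Dja-S}
Aurélien Djament.
\newblock Autour des résultats d'annulation cohomologique de Scorichenko.
\newblock arXiv:0908.4492.

\bibitem{Dja-H}
Aurélien Djament.
\newblock Décomposition de Hodge pour l'homologie stable des groupes d'automorphismes des groupes libres.
\newblock {\em Compos. Math.}, 155, 2019. arXiv:1510.03546.

\bibitem{DPV}
Aurélien Djament, Teimuraz Pirashvili, and Christine Vespa.
\newblock Cohomologie des foncteurs polynomiaux sur les groupes libres.
\newblock {\em Doc. Math.}, 21:205--222, 2016. Our comments refer to the preprint version, arXiv:1409.0629.

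\bibitem{DV}
Aurélien Djament and Christine Vespa.
\newblock Sur l'homologie des groupes d'automorphismes des groupes libres à coefficients polynomiaux.
\newblock {\em Comment. Math. Helv.}, 90:33--58, 2015.

\bibitem{EML}
Samuel Eilenberg and Saunders Mac~Lane.
\newblock On the groups $H(\Pi,n)$. II. Methods of computation.
\newblock {\em Ann. of Math. (2)}, 60:49--139, 1954.

\bibitem{Fox}
Ralph H. Fox.
\newblock Free differential calculus. I. Derivation in the free group ring.
\newblock {\em Ann. of Math. (2)}, 57:547--560, 1953.

\bibitem{HPV}
Manfred Hartl, Teimuraz Pirashvili, and Christine Vespa.
\newblock Polynomial functors from algebras over a set-operad and non-linear Mackey functors.
\newblock arXiv:1209.1607.

\bibitem{JP}
Mamuka Jibladze and Teimuraz Pirashvili.
\newblock Cohomology of algebraic theories.
\newblock {\em J. Algebra}, 137(2):253--296, 1991.

\bibitem{P-add}
Teimuraz Pirashvili.
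\newblock Higher additivizations.
\newblock {\em Trudy Tbiliss. Mat. Inst. Razmadze Akad. Nauk Gruzin. SSR}, 91:44--54, 1988.

\bibitem{P-ext}
Teimuraz Pirashvili.
\newblock Polynomial approximation of Ext and Tor groups in functor categories.
\newblock {\em Comm. Algebra}, 21(5):1705--1719, 1993.

\bibitem{Pow}
Geoffrey Powell.
\newblock On analytic contravariant functors on free groups.
\newblock arXiv:2110.01934.

\bibitem{Sco}
Alexander Scorichenko.
\newblock {\em Stable K-theory and functor homology over a ring}.
\newblock PhD thesis, Northwestern University, 2000.

\end{thebibliography}

\end{document}
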